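\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Exp}{{\rm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\convdistr}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\convprob}{\stackrel{p}{\rightarrow}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{Sums of extreme values of subordinated long-range dependent moving averages: a short proof of asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kulik's central limit theorem
for the sum of the $n^{\xi}$ largest values of a subordinated long
range dependent linear process. This sum is the minimum of a convex
random function, so it suffices to linearize partial sums of Lipschitz
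functions at deterministic thresholds. One first order martingale
estimate does this. No empirical process is used, and the Fr\'echet
and Gumbel cases are treated together. The proof needs no smoothness
of the innovations, and it allows a wider range of $\xi$ when the
linear process has a heavy tail.
\end{abstract}

\noindent{\bf Running title:} A short proof for extreme sums under LRD

\section{Introduction}
Let $\{\epsilon_i,i\in\mathbb{Z}\}$ be i.i.d. with $\Exp\epsilon_0=0$
and $0<\Exp\epsilon_0^4<\infty$. We work with the long range dependent
(LRD) moving average
\begin{equation}\label{model}
X_i=\sum_{j=0}^{\infty}c_j\epsilon_{i-j},\qquad
c_j\sim j^{-\beta}L_0(j),\quad \beta\in(1/2,1),
\end{equation}
where $L_0>0$ varies slowly at infinity. Put $S_n=\sum_{i=1}^nX_i$ and
$\sigma_n^2=\Var\,S_n$. The covariances of (\ref{model}) vary regularly
with index $1-2\beta$, and it is classical (cf. \cite{Davydov}) that
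\begin{equation}\label{clt}
\sigma_n=n^{3/2-\beta+o(1)},\qquad \sigma_n^{-1}S_n\convdistr Z,
\end{equation}
with $Z$ standard normal. The second relation is Lindeberg's theorem,
because each $\epsilon_l$ enters $S_n$ with a coefficient of modulus at
most $(n\sum_jc_j^2)^{1/2}=o(\sigma_n)$.

Suppose that the distribution function $F$ of $X_0$ is continuous, and
let $F_Y$ be another distribution function. Write $Q$ and $Q_Y$ for
their quantile functions. The subordinated sequence $Y_i=Q_Y(F(X_i))$
has marginal distribution $F_Y$. With $Y_{1:n}\le\cdots\le Y_{n:n}$
denoting its order statistics, the extreme sum and its centering are
$$
T_n=\sum_{j=n-k_n+1}^nY_{j:n},\qquad
\mu_n=n\int_{1-k_n/n}^1Q_Y(y)\,dy .
$$

For independent observations, asymptotic normality of such sums was
studied by S.~Cs\"org\H{o} and Mason \cite{CM} and by Lo \cite{Lo}. For
the model (\ref{model}) it was obtained by Kulik
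\cite[Theorem 1]{Kulik}. He follows the empirical process method of
\cite{CCHM}, and his main tool is the reduction principle of Ho and
Hsing \cite{HH96} in the form due to Wu \cite{Wu}. This is an expansion
of the empirical distribution function, uniform on the real line, in
multilinear forms of the innovations up to a degree $p$ with
$(p+1)(2\beta-1)>1$. Thus $p$ grows without bound as
$\beta\downarrow1/2$, and $p+3$ derivatives of the distribution
function of $\epsilon_0$ are assumed. The random threshold
$Y_{n-k_n:n}$ is then controlled by different arguments in the
Fr\'echet and Gumbel domains.

We know of no other proof of Kulik's theorem. The closest later work is
that of Scheffel, Oesting and Stupfler \cite{SOS1}, who prove a first
order reduction principle for peaks-over-threshold sums; a uniform
multivariate version, obtained by chaining, is in \cite{SOS2}. Their
results allow infinite variance. However, they require smooth symmetric
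innovations and restrict the growth of both the transformation and the
threshold, and they do not contain the theorem of \cite{Kulik}.

Our proof rests on two observations.
\begin{itemize}
\item We have $T_n=\min_t\{k_nt+\sum_{i=1}^n(Y_i-t)^+\}$. By convexity,
the minimum is controlled by the values at {\it three deterministic
points}. So neither a uniform approximation nor any information on
$Y_{n-k_n:n}$ is needed.
\item Up to a negligible term, $(Y_i-t)^+$ is a {\it Lipschitz} function
$h(X_i)$. The error in linearizing $\sum_ih(X_i)$ can be bounded in
terms of the mean oscillation of $h'$ over short intervals
(Lemma~\ref{lem-red}). By regular variation this oscillation is small
{\it relative to} $\Exp h'(X_0)$. So no terms of higher order appear,
however close $\beta$ is to $1/2$.
\end{itemize}

Several ingredients are borrowed. The formula for $T_n$ is well known in
optimization \cite{OT,RU}, and a related minimization is used in
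\cite{ZH} for the expected shortfall of i.i.d. data at a fixed level.
The convexity argument is that of Pollard \cite{Pollard} and Hjort and
Pollard \cite{HP}. Martingale projections are the standard tool for
functionals of linear processes \cite{HH96,HH97,Wu,SOS1}, and
Lemma~\ref{lem-tail} is an inequality of Fuk--Nagaev type \cite{FN}.
What we add is the estimate of Lemma~\ref{lem-red} and its combination
with convexity. All these steps are proved below.

Besides (\ref{clt}), we quote three textbook facts
(see \cite[Chapter 1]{BGT}). If $r>0$ varies regularly at zero with
index $\tau$, then, as $y\downarrow0$,
\begin{itemize}
\item[(R1)] $r(y)=y^{\tau+o(1)}$;
\item[(R2)] $r(\lambda y)/r(y)\to\lambda^{\tau}$, uniformly for
$\lambda$ in compact subsets of $(0,\infty)$;
\item[(R3)] $\int_0^yr(u)\,du\sim yr(y)/(1+\tau)$, provided $\tau>-1$.
\end{itemize}
Throughout, $X=X_0$, $Y=Y_0$, $\bar F=1-F$, $\bar F_Y=1-F_Y$, and
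$\|\cdot\|$ is the $L^2$ norm. The letter $C$ stands for finite
constants that do not depend on $n$.

\section{Statement of results}
We assume that each of $F$, $F_Y$ has no atom at its right endpoint and
has a positive density, $f$ or $f_Y$, on a left neighborhood of that
endpoint. We also assume that for small $y>0$
\begin{equation}\label{rv}
\begin{split}
\varphi(y)&:=f(Q(1-y))=y^{1+a}L(1/y),\\
\varphi_Y(y)&:=f_Y(Q_Y(1-y))=y^{1+b}L^*(1/y),
\end{split}
\end{equation}
where $a,b\ge0$ and $L,L^*$ vary slowly at infinity. This is all that we
need from the von Mises conditions imposed in \cite[Section 2]{Kulik}.
The four cases considered there, according to whether $X$ and $Y$ are
attracted to a Fr\'echet law or to the Gumbel law, are as follows:
$$
\begin{array}{l|llcc}
 & X & Y & a & b\\ \hline
\mbox{Case 1} & MDA(\Phi_\alpha) & MDA(\Phi_{\alpha_0}) & 1/\alpha & 1/\alpha_0\\
\mbox{Case 2} & MDA(\Phi_\alpha) & MDA(\Lambda) & 1/\alpha & 0\\
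\mbox{Case 3} & MDA(\Lambda) & MDA(\Phi_{\alpha_0}) & 0 & 1/\alpha_0\\
\mbox{Case 4} & MDA(\Lambda) & MDA(\Lambda) & 0 & 0
\end{array}
$$
If $a>0$, then $Q(1-y)$, whose derivative is $-1/\varphi(y)$, varies
regularly with index $-a$. Since $\Exp X^4<\infty$, we always have
$a\le1/4$.

\begin{thm}\label{thm-main}
Assume {\rm(\ref{model})} and {\rm(\ref{rv})}. Let $k_n\sim n^{\xi}$ be
integers, where $\xi\in(0,1)$ satisfies
\begin{equation}\label{xi}
\eta:=\xi\left(1-(b-a)^+\right)-\beta>0 .
\end{equation}
Put
$$
A_n=(1+a-b)\left(\frac{n}{k_n}\right)^{1+a-b}
\frac{L^*(n/k_n)}{L(n/k_n)} .
$$
Then $A_n(T_n-\mu_n)=S_n+o_P(\sigma_n)$, and hence
$$
A_n\sigma_n^{-1}\left(\sum_{j=n-k_n+1}^nY_{j:n}
-n\int_{1-k_n/n}^1Q_Y(y)\,dy\right)\convdistr Z .
$$
\end{thm}

Condition (\ref{xi}) gives $b<a+1-\beta<3/4$, so $A_n$ is positive and
$\mu_n$ is finite. The choice $F_Y=F$ yields the result without
subordination.

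\begin{cor}
If $F$ satisfies {\rm(\ref{rv})} and $k_n\sim n^\xi$ with
$\beta<\xi<1$, then
$$
\frac{n}{k_n}\,\sigma_n^{-1}\left(\sum_{j=n-k_n+1}^nX_{j:n}
-n\int_{1-k_n/n}^1Q(y)\,dy\right)\convdistr Z .
$$
\end{cor}

\subsection{Remarks}
\begin{remark}{\rm
Theorem~\ref{thm-main} contains \cite[Theorem 1]{Kulik}; we refer to the
arXiv version, where $\sigma_n$ is called $\sigma_{n,1}$. There $b<1$,
and the four conditions on $\xi$ all read
$$
\xi>\frac{\beta+a}{1+a-b}.
$$
If $b\ge a$, this implies $\xi(1+a-b)>\beta$, which is (\ref{xi}). If
$b<a$, it implies $\xi>(\beta+a)/(1+a)>\beta$, which is again
(\ref{xi}). The slowly varying factors $L_{21},\ldots,L_{24}$ in the
normalization of \cite{Kulik} are the four instances of
$(1+a-b)L^*/L$. (In $L_{23}$ the constant $1-1/\alpha_0$ is misprinted
as $1-1/\alpha$; there is no $\alpha$ in Case~3.)
}\end{remark}

\begin{remark}{\rm
Two hypotheses of \cite{Kulik} have been dropped: the smoothness of the
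law of $\epsilon_0$, and the finiteness of
$\int_{1/2}^1F^{(r)}(Q(y))\,dQ_Y(y)$ for $r\le p$. The lower bound on
$\xi$ is unchanged in Cases 3 and 4 and is smaller in Cases 1 and 2. We
do not claim that (\ref{xi}) is optimal.
}\end{remark}

\section{Proofs}
\subsection{A reduction inequality for Lipschitz functions}
Fix $\gamma\in(0,\beta-1/2)$ and put $M=1/\gamma>2$. Then
\begin{equation}\label{cj}
|c_j|\le C(j+1)^{-1/2-\gamma},\qquad j\ge0 .
\end{equation}
Let $R_j=\sum_{l\ge j}c_l\epsilon_{-l}$ be the contribution of the
remote past to $X_0$. In this subsection the constants $C$ depend only
on $\gamma$, the sequence $(c_j)$ and the law of $\epsilon_0$.

\begin{lem}\label{lem-tail}
For $j\ge0$ and $0<\delta\le1$ we have
$P(|R_j|>\delta)\le C\delta^{-M}/(j+1)$.
\end{lem}
{\it Proof.} Let $\zeta_l=(j+1)^{\gamma}c_l\epsilon_{-l}$, $l\ge j$. By
(\ref{cj}), $\sum_l\Exp\zeta_l^2\le C$ and
$\sum_l\Exp\zeta_l^4\le C/(j+1)$. Since $e^{\min(x,1)}\le1+x+x^2$ for
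all real $x$, independence and Fatou's lemma give
$\Exp\exp\sum_l\min(\zeta_l,1)\le\prod_l(1+\Exp\zeta_l^2)\le C$. By
Markov's inequality,
\begin{align*}
P(R_j>\delta)&\le\sum_lP(\zeta_l>1)
+P\Big(\sum_l\min(\zeta_l,1)>\delta(j+1)^{\gamma}\Big)\\
&\le\frac{C}{j+1}+Ce^{-\delta(j+1)^{\gamma}} .
\end{align*}
Now use $e^{-x}\le Cx^{-M}$, and repeat the argument for $-R_j$. \eop

\begin{lem}\label{lem-red}
Let $h$ be an indefinite integral of a Borel function $h'$ with
$0\le h'\le B$. Let $0<\delta\le1$, and let $w$ be a Borel function such
that $|h'(x')-h'(x)|\le w(x)$ whenever $|x'-x|\le\delta$. Then
$$
\Big\|\sum_{i=1}^n\big(h(X_i)-\Exp h(X)\big)-S_n\Exp h'(X)\Big\|
\le C\left(\sigma_n\Exp w(X)+\delta^{-M}B\sqrt n\right).
$$
\end{lem}
{\it Proof.} Put $W_i=h(X_i)-\Exp h(X)-X_i\Exp h'(X)$. Let
$\calF_l=\sigma(\epsilon_i,i\le l)$,
$\calP_l=\Exp(\cdot|\calF_l)-\Exp(\cdot|\calF_{l-1})$ and
$\theta_j=\|\calP_{-j}W_0\|$, so that $\theta_j=0$ for $j<0$. The
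projections $\calP_l$ are mutually orthogonal and
$W_i=\sum_l\calP_lW_i$. Hence, by stationarity,
\begin{equation}\label{orth}
\Big\|\sum_{i=1}^nW_i\Big\|^2
=\sum_l\Big\|\sum_{i=1}^n\calP_lW_i\Big\|^2
\le\sum_l\Big(\sum_{i=1}^n\theta_{i-l}\Big)^2=:N(\theta)^2 .
\end{equation}

Fix $j\ge0$. The variable $V=X_0-R_j$ is independent of $\calF_{-j}$.
The difference between $W_0$ and
$\int_{R_{j+1}}^{R_j}(h'(V+r)-\Exp h'(X))\,dr$ is a function of
$V+R_{j+1}$. It does not involve $\epsilon_{-j}$, so $\calP_{-j}$ maps
it to zero. Conditioning the integral on $\calF_{-j}$, we get
$$
\theta_j\le\Big\|\int_{R_{j+1}}^{R_j}m(r)\,dr\Big\|,
\qquad m(r)=\Exp\big[h'(V+r)-h'(V+R_j)\big].
$$
The deterministic function $m$ is bounded by $B$ in modulus. Since
$V+R_j=X$, for $|r|\le2\delta/3$ we also have
$|m(r)|\le\Exp w(X)+BP(|R_j|>\delta/3)$. So for every $r$ between
$R_{j+1}$ and $R_j=R_{j+1}+c_j\epsilon_{-j}$,
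$$
|m(r)|\le\Exp w(X)+B\Big(P(|R_j|>\delta/3)
+1_{\{|R_{j+1}|>\delta/3\}}+3|c_j\epsilon_{-j}|/\delta\Big).
$$
Multiply by the length $|c_j\epsilon_{-j}|$ of the interval and take
norms. As $\epsilon_{-j}$ is independent of $R_{j+1}$ and has a fourth
moment, Lemma~\ref{lem-tail} and (\ref{cj}) give
\begin{equation}\label{theta}
\theta_j\le C|c_j|\,\Exp w(X)+C\delta^{-M}B(j+1)^{-1-\gamma}.
\end{equation}

The functional $N$ in (\ref{orth}) obeys the triangle inequality and is
monotone on nonnegative sequences, and $N(d)\le\sqrt n\sum_j|d_j|$ for
any sequence $d$. Moreover $\sigma_n=\|\epsilon_0\|N(c)$, where $c_j=0$
for $j<0$. Only finitely many $c_j$ are negative, so
$N(|c|)\le N(c)+C\sqrt n\le C\sigma_n$. Inserting (\ref{theta}) into
(\ref{orth}) finishes the proof. \eop

\subsection{Proof of Theorem \ref{thm-main}}
Let $n$ be large and set
$$
q=\frac{k_n}{n},\qquad g=\frac{\varphi}{\varphi_Y},\qquad
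K(y)=\int_0^yg(u)\,du,\qquad s_n=K(q)\sigma_n .
$$
The function $g$ varies regularly at zero with index $a-b>-1$. By (R3),
$K$ varies regularly with positive index, and
$K(q)\sim qg(q)/(1+a-b)=1/A_n$.

Each $Y_i$ is at most $t+(Y_i-t)^+$. Summing over the $k_n$ largest
observations shows that
\begin{equation}\label{min}
T_n=\min_{t\in\mathbb{R}}\Psi_n(t),\qquad
\Psi_n(t)=k_nt+\sum_{i=1}^n(Y_i-t)^+,
\end{equation}
the minimum being attained at $t=Y_{n-k_n+1:n}$. We examine $\Psi_n$
near $t_0=Q_Y(1-q)$, on the scale $\Delta>0$ defined by
$n\varphi_Y(q)\Delta^2=s_n$. By (\ref{clt}) and (R1),
$$
\left(\frac{\Delta\varphi_Y(q)}{q}\right)^2
\le C\,\frac{\sigma_n}{n}\,\frac{\varphi(q)}{q}
\le n^{1/2-\beta+o(1)}\to0 .
$$
By (R2), $f_Y=\varphi_Y(\bar F_Y)\le C\varphi_Y(q)=o(q/\Delta)$ as long
as $\bar F_Y$ stays in $[q/2,2q]$. Since $\bar F_Y(t_0)=q$, it follows
that
\begin{equation}\label{local}
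\bar F_Y(t)\sim q\quad\mbox{and}\quad f_Y(t)\sim\varphi_Y(q),
\qquad\mbox{uniformly for }|t-t_0|\le\Delta .
\end{equation}

Fix $z\in[-1,1]$, and put $t=t_0+z\Delta$ and $v=\bar F_Y(t)\sim q$. The
derivative of $Q_Y(1-y)$ is $-1/\varphi_Y(y)$ for small $y$. Hence
$(Y_i-t)^+=h(X_i)+h_0(X_i)$, where
$$
h(x)=\int_{1/n}^v\frac{1_{\{\bar F(x)<y\}}}{\varphi_Y(y)}\,dy,\qquad
h_0(x)=\int_0^{1/n}\frac{1_{\{\bar F(x)<y\}}}{\varphi_Y(y)}\,dy .
$$
This gives the decomposition
\begin{align*}
\Psi_n(t)-\mu_n
&=\sum_{i=1}^n\big(h(X_i)-\Exp h(X)\big)
+\sum_{i=1}^n\big(h_0(X_i)-\Exp h_0(X)\big)\\
&\quad+\big(\Exp\Psi_n(t)-\mu_n\big)=:I_1+I_2+I_3 .
\end{align*}
We check below that
\begin{equation}\label{three}
I_1=K(q)S_n+o_P(s_n),\qquad I_2=o_P(s_n),\qquad
I_3=\big(z^2/2+o(1)\big)s_n .
\end{equation}

These relations imply the theorem. Indeed, they show that the convex
random functions
$$
D_n(z)=s_n^{-1}\big(\Psi_n(t_0+z\Delta)-\mu_n-K(q)S_n\big),
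\qquad z\in\mathbb{R},
$$
satisfy $D_n(z)\convprob z^2/2$ for each $z\in[-1,1]$. Fix $z\in(0,1]$.
With probability tending to one, $D_n(0)<D_n(\pm z)<D_n(0)+z^2$. On this
event convexity gives $D_n(u)\ge D_n(0)$ for $|u|\ge z$, and
$$
D_n(u)\ge2D_n(0)-D_n(-u)\ge D_n(0)-z^2\qquad\mbox{for }|u|\le z .
$$
As $D_n(0)\convprob0$ and $z$ is arbitrary, $\min_uD_n(u)\convprob0$. By
(\ref{min}) this means that $T_n-\mu_n=K(q)S_n+o_P(s_n)$. It remains to
multiply by $A_n\sim1/K(q)$ and to apply (\ref{clt}).

\subsubsection{First term}
We apply Lemma~\ref{lem-red}. Let $J=[1/n,v]$. The substitution
$y=\bar F(u)$, for which $|dy|=\varphi(y)\,du$, shows that $h$ is an
indefinite integral of
$$
h'(x)=g(\bar F(x))1_J(\bar F(x)).
$$
Since $\bar F(X)$ is uniform on $(0,1)$ and $nv\to\infty$, we have
$\Exp h'(X)=K(v)-K(1/n)\sim K(q)$. By (R1),
$$
B:=\sup_Jg=q^{a-b}k_n^{(b-a)^+}n^{o(1)},\qquad
K(q)=q^{1+a-b}n^{o(1)} .
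$$
Together with (\ref{clt}) and (\ref{xi}), this gives
\begin{equation}\label{B}
B\sqrt n=n^{-\eta+o(1)}s_n .
\end{equation}
Take $\delta=n^{-\eta/(2M)}$, so that $\delta^{-M}B\sqrt n=o(s_n)$. As
$S_n=O_P(\sigma_n)$, the first relation in (\ref{three}) will follow
once we find an admissible $w$ with $\Exp w(X)=o(K(q))$.

By (R1) and $a\ge0$,
$$
\rho:=\delta\sup_{1/(2n)\le y\le2v}\varphi(y)/y\le\delta n^{o(1)}\to0 .
$$
While $\bar F$ stays in $[1/(2n),2v]$, the derivative
$-\varphi(\bar F)/\bar F$ of $\log\bar F$ has modulus at most
$\rho/\delta$. Starting from a value in $J$, the function $\bar F$
cannot leave that range within distance $\delta$, because $\rho<\log2$.

Now let $|x'-x|\le\delta$, $y=\bar F(x)$ and $y'=\bar F(x')$. If neither
$y$ nor $y'$ is in $J$, then $h'(x)=h'(x')=0$. Otherwise
$|\log(y'/y)|\le\rho$, and (R2) gives $|g(y')-g(y)|\le\kappa_ng(y)$ with
$\kappa_n\to0$ not depending on $x,x'$. If exactly one of $y,y'$ is in
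$J$, then an endpoint of $J$ lies between them, so $y$ belongs to
$$
J^*=[e^{-\rho}/n,e^{\rho}/n]\cup[e^{-\rho}v,e^{\rho}v].
$$
We may therefore take
$w(x)=\kappa_nh'(x)+2g(\bar F(x))1_{J^*}(\bar F(x))$. By (R2) applied
to the increasing function $K$,
$$
\Exp w(X)\le\kappa_nK(v)
+2\sum_{u\in\{1/n,\,v\}}\big(K(e^{\rho}u)-K(e^{-\rho}u)\big)=o(K(q)).
$$

\subsubsection{Second term}
Since $b<1$, (R3) and (R1) yield
$$
\Exp|I_2|\le2n\Exp h_0(X)
=2n\int_0^{1/n}\frac{y\,dy}{\varphi_Y(y)}=n^{b+o(1)} .
$$
This is $o(B\sqrt n)$, because $B\ge g(1/n)=n^{b-a+o(1)}$ and $a\le1/4$.
By (\ref{B}), $I_2=o_P(s_n)$.

\subsubsection{Third term}
We have $\Exp\Psi_n(t_0)=k_nt_0+n\int_{1-q}^1(Q_Y(y)-t_0)\,dy=\mu_n$. By
(\ref{local}), uniformly for $|u-t_0|\le\Delta$,
$$
\frac{d}{du}\Exp\Psi_n(u)=k_n-n\bar F_Y(u)=n\int_{t_0}^uf_Y(x)\,dx
=(1+o(1))\,n\varphi_Y(q)(u-t_0).
$$
Integration from $t_0$ to $t_0+z\Delta$ gives $I_3=(z^2/2+o(1))s_n$.
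This proves (\ref{three}), and with it the theorem. \eop

\end{document}
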